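\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\begin{document}

\title{The Jacobi identity in Whitham's method of averaging and the
Hessians of the wave numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dubrovin--Novikov averaging of a local bracket over a family
of $m$-phase solutions. The known general proofs of the Jacobi identity
for the averaged bracket use Dirac restriction and assume that certain
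linear differential equations on the $m$-torus are solvable. We show that
for $m\ge2$ it is enough to have a rank condition, already contained in
the earlier hypotheses, and one finite-dimensional inequality: a pencil of
Hessians of the wave numbers has simple roots. The initial bracket may
have any kernel, and it need not satisfy the Jacobi identity. All brackets
averaged over such a family are compatible. The independence of the
averaged bracket from the choice of conservation laws is derived from the
rank condition alone. For the finite-gap solutions of KdV the inequality
holds at every point, and the roots of the pencil are the branch points of
the spectral curve.
\end{abstract}

\head{Introduction.}

Whitham's method \cite{whitham} describes slow modulations of $m$-phase
solutions of nonlinear evolution equations by quasilinear systems
\begin{equation}\label{hydro}
U^\nu_T=V^\nu_\mu(U)\,U^\mu_X,\qquad \nu,\mu=1,\dots,N .
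\end{equation}
The natural Hamiltonian structures of such systems are the brackets of
hydrodynamic type of B.A.Dubrovin and S.P.Novikov \cite{dn1,dn2}.
S.P.Tsarev \cite{tsarev} showed that a diagonal system with such a
structure is integrable. Dubrovin and Novikov also gave a rule that
produces a bracket for (\ref{hydro}) from a local Poisson bracket and $N$
commuting local integrals. The rule came without a proof of the Jacobi
identity (see \cite{novmal}); a Lagrangian case was treated in
\cite{malpav}.

A.Ya.Maltsev \cite{m96} proved the Jacobi identity, and the independence
of the result from the choice of integrals, by Dirac restriction. He
assumed that the linearized equations of the family are regular, that the
initial bracket has exactly $N-2m$ annihilators, and that the operator
formed by the brackets of the constraints is nonsingular. For $m>1$
hypotheses of this kind are sensitive to resonances. In \cite{m12}, and
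for several space variables in \cite{m13,m14}, he replaced the last one by
the solvability of a linear system on the torus for a dense set of
parameters. These are the strongest general results known to us. For $m>1$
the solvability is in general a problem with small divisors, which must be
examined for each Hamiltonian operator.

In this paper we give a proof in which no equation on the torus is solved.
Of the regularity hypotheses we keep one consequence: on each torus the
variational derivatives of the integrals span at most $N-m$ dimensions.
This alone makes the averaged bracket independent of the choice of
integrals (Theorem~1). Our main result (Theorem~2 and Corollary~1) is that
the Jacobi identity holds if two linear combinations $H,H'$ of the
matrices
\begin{equation}\label{hessk}
\left\|\frac{\partial^2k^\alpha}{\partial U^\nu\partial U^\mu}\right\|,
\qquad\alpha=1,\dots,m,
\end{equation}
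give an equation $\det(H'-\lambda H)=0$ with exactly $N$ distinct complex
roots. Here $k^\alpha$ are the wave numbers and $U^\nu$ the averaged
densities. The initial bracket is only required to be skew-symmetric.
Since neither the rank condition nor the Hessians involve the bracket, we
also obtain the compatibility of all averaged brackets. If the Hessians
merely have no common kernel, we obtain a necessary and sufficient
condition: the matrices of the Whitham flows must commute.

The condition on the Hessians is verified below for KdV with any $m\ge2$.
With additional integrals it holds whenever the parameters of the family
are simple branch points of a quasimomentum. We do not claim that it
follows from the hypotheses of \cite{m12}. In particular, for $m=1$
without additional integrals there is only one Hessian, and our result
there (Corollary~3) complements the single-phase theorem of \cite{m12}
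without replacing it.

Two ideas are taken from earlier work. The first is that the wave numbers
are densities of annihilators of the averaged bracket; this was found,
under stronger hypotheses, in \cite{malpav,m96}. The second is that the
Hessian of an additional conserved density symmetrizes a system of
conservation laws \cite{godunov,fl} (see \cite{sevennec,agafonov} for the
related geometry). The new step is to prove the first property directly
and then to deduce the Jacobi identity from it by means of the second.

\head{1. Local brackets and families of $m$-phase solutions.}

Let $\varphi(x)$ be a vector-valued field. A local function is a smooth
function of finitely many derivatives
$\varphi_{(s)}=\partial_x^s\varphi$, and $D$ denotes the total derivative.
We consider a bracket
\begin{equation}\label{bracket}
\{I,J\}=\int\frac{\delta I}{\delta\varphi}\cdot
\cB\,\frac{\delta J}{\delta\varphi}\,dx,\qquad \cB^\dagger=-\cB,
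\end{equation}
where $\cB$ is a matrix differential operator with local coefficients. The
Jacobi identity for (\ref{bracket}) is not assumed. Repeated indices are
summed.

Fix functionals $I^j=\int\cP^j\,dx$, $j=1,\dots,L$, with local densities,
and put
\[
\ell^j=\sum_s\frac{\partial\cP^j}{\partial\varphi_{(s)}}\,D^s,\qquad
h^j=(\ell^j)^\dagger(1)=\frac{\delta I^j}{\delta\varphi},\qquad
K^j=\cB h^j .
\]
Then $\{\cP^i(x),\cP^j(y)\}=\sum_s\cA^{ij}_s\,\delta^{(s)}(x-y)$, where
\begin{equation}\label{A}
\sum_s\cA_s^{ij}D^s=\ell^i\circ\cB\circ(\ell^j)^\dagger,\qquad
\cA^{ij}_0=\ell^iK^j .
\end{equation}
Taking the adjoint of (\ref{A}) and comparing the coefficients of $D^1$
and $D^0$, we find
\begin{equation}\label{skewA}
\cA_1^{ij}=\cA_1^{ji}+D(\dots),\qquad
\cA_0^{ij}+\cA_0^{ji}=D\cA_1^{ji}+D^2(\dots).
\end{equation}
We say that $I^i$ and $I^j$ commute if $\cA_0^{ij}=DQ^{ij}$ for a local
function $Q^{ij}$.

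A family of $m$-phase solutions is given by a manifold $M$ of dimension
$N$, a smooth function $\Phi(\theta,u)$ on $\mathbb T^m\times M$, and
smooth functions $k^\alpha(u)$, $\alpha=1,\dots,m$. We allow $m=0$. Local
functions and operators are evaluated ``on the torus $u$'' by replacing
$\varphi$ with $\Phi(\theta,u)$ and $D$ with
$k^\alpha(u)\partial_{\theta^\alpha}$. The mean value over $\theta$ is
written $\av{\dots}$, and $U^j=\av{\cP^j}$. We use three conditions.

\begin{itemize}
\item[(F1)] On each torus the functions $\Phi_{\theta^\alpha}$ are
linearly independent, and $K^j=\omega^{\alpha j}(u)\,\Phi_{\theta^\alpha}$
with smooth frequencies $\omega^{\alpha j}$.
\item[(F2)] The map
$F=(U^1,\dots,U^L,k^1,\dots,k^m):M\to\mathbb R^{L+m}$ is an immersion.
\item[(F3)] On each torus the functions $h^1,\dots,h^L$ span a space of
dimension at most $N-m$.
\end{itemize}

Conditions (F1) and (F2) belong to the data of the Dubrovin--Novikov
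procedure, in which $L=N$ and the $U^j$ are coordinates. The rank
condition (F3) follows from the count of annihilators in \cite{m96}.
Indeed, $\cB$ maps the span of the $h^j$ into a space of dimension $m$, so
(F3) holds if the kernel of $\cB$ on the torus has dimension $N-2m$. This
argument works for any $L$. Since (F3) is a closed condition, it is enough
to know the dimension of the kernel for a dense set of $u$. Condition (F3)
also holds for the complete regular families of \cite{m12} (see
Proposition~2.1 there).

\head{2. Modulated solutions and stationarity relations.}

Take a curve $u(X)$ in $M$ and put
\[
D_\epsilon=k^\alpha(u(X))\,\partial_{\theta^\alpha}+\epsilon\,\partial_X .
\]
For a local function or operator $f$, let $f_\epsilon$ be the result of
replacing $\varphi$ with $\Phi(\theta,u(X))$ and $D$ with $D_\epsilon$.
This is the substitution of the leading term of Whitham's series; no
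further terms of that series will be needed. The operator $D_\epsilon$
commutes with $\partial_{\theta^\alpha}$, and
$(Df)_\epsilon=D_\epsilon f_\epsilon$. Hence
\begin{equation}\label{avD}
\av{(Df)_\epsilon}=\epsilon\,\partial_X\av f+O(\epsilon^2).
\end{equation}

By (F1), $\av{\cA_0^{ij}}=\omega^{\alpha j}
\av{\partial_{\theta^\alpha}\cP^i}=0$. The term of order $\epsilon$ in any
$f_\epsilon$ is linear in $u_X$. We can therefore define functions
$g^{ij}$ and 1-forms $b^{ij}$ on $M$ by
\[
g^{ij}=\av{\cA_1^{ij}},\qquad
\av{(\cA_0^{ij})_\epsilon}=\epsilon\,b^{ij}(u_X)+O(\epsilon^2).
\]
From (\ref{skewA}) and (\ref{avD}) we obtain
\begin{equation}\label{skewg}
g^{ij}=g^{ji},\qquad dg^{ij}=b^{ij}+b^{ji}.
\end{equation}
If $I^i$ and $I^j$ commute, then $b^{ij}=d\av{Q^{ij}}$. For commuting
integrals, Whitham's equations for the flow $\varphi_t=K^j$ are
\begin{equation}\label{whith}
U^i_T=\partial_X\av{Q^{ij}},\qquad
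k^\alpha_T=\partial_X\,\omega^{\alpha j}.
\end{equation}

A vector $c\in\mathbb R^L$ will be called a stationarity relation at $u_0$
if $c_ih^i=0$ on the torus $u_0$.

\st{Lemma 1.}
{\it Assume} (F1). {\it For each stationarity relation $c$ at $u_0$ there
are numbers $\Pi_\alpha$, depending linearly on $c$, such that at $u_0$}
\begin{equation}\label{four}
c_i\,dU^i=\Pi_\alpha dk^\alpha,\quad
c_i\,b^{ij}=\Pi_\alpha d\omega^{\alpha j},\quad
c_i\,g^{ij}=\Pi_\alpha\omega^{\alpha j},\quad
c_i\,\omega^{\alpha i}=0 .
\end{equation}

\pf
Put $\cP=c_i\cP^i$, $\ell=c_i\ell^i=\sum_s\cP_sD^s$ and
$\ell'=\sum_s s\,\cP_sD^{s-1}$, and define
$\Pi_\alpha=\av{\ell'\Phi_{\theta^\alpha}}$ on the torus $u_0$. On this
torus, integration by parts gives
\begin{equation}\label{kill}
\av{\ell\psi}=\av{c_ih^i\cdot\psi}=0
\quad\mbox{for every smooth }\psi(\theta).
\end{equation}

Differentiating $\av\cP$ with respect to $u$, which enters through $\Phi$
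and through $k$, we get
$d\av\cP=\av{\ell\,d\Phi}+\Pi_\alpha dk^\alpha$. With (\ref{kill}) this is
the first identity.

Next take a curve through $u_0$. By (F1),
$K^j_\epsilon=\omega^{\alpha j}\Phi_{\theta^\alpha}
+\epsilon\psi^j+O(\epsilon^2)$ with a smooth $\psi^j(\theta,X)$. Since
$D_\epsilon\omega^{\alpha j}=\epsilon\,\omega^{\alpha j}_X$, the Leibniz
rule gives
\[
c_i(\cA_0^{ij})_\epsilon=\ell_\epsilon K^j_\epsilon
=\omega^{\alpha j}\,\ell_\epsilon\Phi_{\theta^\alpha}
+\epsilon\,\omega^{\alpha j}_X\,\ell'\Phi_{\theta^\alpha}
+\epsilon\,\ell\psi^j+O(\epsilon^2).
\]
The function
$\ell_\epsilon\Phi_{\theta^\alpha}=\partial_{\theta^\alpha}\cP_\epsilon$
has zero mean for all $\epsilon$, and $\av{\ell\psi^j}=0$ at $u_0$. This
proves the second identity.

Write $\cB\circ(\ell^j)^\dagger=K^j+\chi^jD+\dots$, where the dots contain
higher powers of $D$. The coefficient of $D$ in (\ref{A}) gives
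$c_i\cA_1^{ij}=\ell'K^j+\ell\chi^j$, and averaging proves the third
identity.

Finally, $c_i\omega^{\alpha i}\Phi_{\theta^\alpha}=\cB(c_ih^i)=0$ on the
torus $u_0$, and the $\Phi_{\theta^\alpha}$ are independent.
\eop

\head{3. Brackets of hydrodynamic type in the Liouville form.}

Suppose that $I^1,\dots,I^N$ commute and that $U^1,\dots,U^N$ are
coordinates on $M$. The Dubrovin--Novikov bracket is then
\begin{equation}\label{DN}
\{U^\nu(X),U^\mu(Y)\}=\av{\cA_1^{\nu\mu}}\,\delta'(X-Y)
+\partial_X\av{Q^{\nu\mu}}\,\delta(X-Y).
\end{equation}
Here and below the coefficients are taken at the point $X$. By
(\ref{skewg}), this bracket has the Liouville form \cite{dn2}
\begin{equation}\label{liou}
\{u^\nu(X),u^\mu(Y)\}=g^{\nu\mu}(u)\,\delta'(X-Y)
+\partial_X\gamma^{\nu\mu}(u)\,\delta(X-Y),
\end{equation}
where $g$ is symmetric and $g-\gamma-\gamma^{\top}$ is constant. The
functional $\int u^\mu dX$ generates the flow $u_T=V^\mu u_X$ with the
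matrix $(V^\mu)^\nu_\rho=\partial_\rho\gamma^{\nu\mu}$.

The next lemma is a special case of the known conditions for brackets with
a possibly degenerate metric \cite{grinberg}. We include the short proof.

\st{Lemma 2.}
{\it The bracket} (\ref{liou}) {\it satisfies the Jacobi identity if and
only if the matrices $V^\mu$ commute with each other and all matrices
$V^\mu g$ are symmetric.}

\pf
The cyclic sum in the Jacobi identity depends only on the first
variational derivatives of the three functionals (\cite{olver},
Section~7.1). It is therefore enough to consider
$J_\xi=\int\xi_\nu(X)u^\nu\,dX$ with compactly supported $\xi$. Put
$V_\xi=\xi_\mu V^\mu$. Integration by parts gives
\[
\{J_\xi,J_\eta\}=\int\gamma^{\nu\mu}
(\eta'_\nu\xi_\mu-\xi'_\nu\eta_\mu)\,dX+\mathrm{const}.
\]
The variational derivative of this functional is
$V_\xi^\top\eta'-V_\eta^\top\xi'$, and
$\{u,J_\zeta\}=g\zeta'+V_\zeta u_X$. Collecting terms in the cyclic sum,
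we find
\[
\sum_{\rm cyc}\{\{J_\xi,J_\eta\},J_\zeta\}
=\sum_{\rm cyc}\int\eta'\cdot
\Big((V_\xi g-gV_\xi^\top)\,\zeta'+[V_\xi,V_\zeta]\,u_X\Big)\,dX .
\]
This proves sufficiency.

For necessity, first take $u$ constant, $\eta=f(X)\eta_0$,
$\zeta=f(X)\zeta_0$, and $\xi$ constant near the support of $f$. The sum
equals $\eta_0\cdot(V_\xi g-gV_\xi^\top)\zeta_0\int f'^2dX$, so $V_\xi g$
is symmetric. Now take $\xi,\zeta$ constant near the support of $\eta$. We
find that $[V_\xi,V_\zeta]u_X$ is constant along every curve. Since $u_X$
may vanish on a part of the curve, $[V_\xi,V_\zeta]=0$.
\eop

\head{4. The second fundamental form of a family of $m$-phase solutions.}

Assume (F1)--(F3). Let the indices $A,B$ run over all $L+m$ components of
$F$, so that $F^j=U^j$ and $F^\alpha=k^\alpha$. Extend $g^{ij}$ and
$b^{ij}$ to these indices by
\[
g^{\alpha j}=g^{j\alpha}=\omega^{\alpha j},\qquad g^{\alpha\beta}=0,\qquad
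b^{\alpha j}=d\omega^{\alpha j},\qquad b^{A\beta}=0 .
\]
The relations (\ref{skewg}) remain true:
\begin{equation}\label{skewG}
g^{AB}=g^{BA},\qquad dg^{AB}=b^{AB}+b^{BA}.
\end{equation}
Let $\cN_u=\{n:\ n_A\,dF^A=0\mbox{ at }u\}$ be the conormal space of the
immersion $F$. These spaces form a vector bundle of rank $L+m-N$.

\st{Lemma 3.}
{\it On $M$ there are a unique symmetric contravariant tensor $g$ and
unique fields of operators $V^B$ such that}
\begin{equation}\label{tensors}
g^{AB}=g(dF^A,dF^B),\qquad b^{AB}=dF^A\circ V^B .
\end{equation}

\pf
By (F3), the stationarity relations at $u$ form a space of dimension at
least $L+m-N$. By the first identity in (\ref{four}), the injective linear
map $c\mapsto(c_i,-\Pi_\alpha)$ sends this space into $\cN_u$. Comparing
dimensions, we see that every conormal vector arises in this way. The
other three identities in (\ref{four}) now say that
\begin{equation}\label{conormal}
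n_A\,g^{AB}=0,\qquad n_A\,b^{AB}=0\qquad\mbox{for all }n\in\cN_u .
\end{equation}
Thus $g^{AB}$ descends to $\mathbb R^{L+m}/\cN_u=T^*_uM$. Also, for each
$v\in T_uM$ the vector with components $b^{AB}(v)$, $B$ fixed, is the
image under $dF$ of a unique vector $V^Bv$.
\eop

Note that $V^\beta=0$. For commuting integrals, the $L+m$ equations
(\ref{whith}) are equivalent to $u_T=V^ju_X$.

For $n\in\cN_u$ the function $n_AF^A$ has a critical point at $u$. Let
$H_n$ be its Hessian there, and put
\[
W_n=n_AV^A,\qquad \cH_u=\{H_n:\ n\in\cN_u\}.
\]
The map $n\mapsto H_n$ is the second fundamental form of $F$. It does not
depend on the bracket. If $L=N$ and the $U^\nu$ are coordinates, then
$\cH_u$ is spanned by the matrices (\ref{hessk}). We regard $g$ as a map
$T^*M\to TM$ and $H_n$ as a map $TM\to T^*M$.

\st{Lemma 4.}
{\it For all $n,n'\in\cN_u$ and all $B$,}
\begin{equation}\label{key}
H_nV^B=(V^B)^\top H_n,\qquad gH_n=W_n,\qquad [W_n,W_{n'}]=0 .
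\end{equation}

\pf
Extend $n$ to a local section of $\cN$. Differentiating
$n_A\partial_\nu F^A=0$ gives
\[
\partial_\rho n_A\,\partial_\nu F^A=-(H_n)_{\rho\nu}.
\]
Now differentiate the first equality in (\ref{conormal}). Using
(\ref{skewG}), (\ref{tensors}) and $n_Ab^{AB}=0$, we obtain
\[
0=g^{AB}dn_A+n_Ab^{BA}=dF^B\circ(W_n-gH_n).
\]
The forms $dF^B$ span $T^*_uM$, so $gH_n=W_n$.

The first and third identities in (\ref{key}) are asserted, and will be
used, only when all the integrals commute. In that case the forms $b^{AB}$
are exact, and the exterior derivative of $n_Ab^{AB}=0$ is
$dn_A\wedge b^{AB}=0$. This says that the matrix
\[
\partial_\rho n_A\,\partial_\mu F^A\,(V^B)^\mu_\nu=-(H_nV^B)_{\rho\nu}
\]
is symmetric, which is the first identity. In particular
$H_nW_{n'}=H_ngH_{n'}$ is symmetric, so $H_ngH_{n'}=H_{n'}gH_n$.
Multiplying by $g$ on the left gives the third identity.
\eop

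Define the linear space
\[
\cS_u=\{V\in\mathrm{End}\,T_uM:\ HV=V^\top H\mbox{ for all }H\in\cH_u\}.
\]
We call it commutative if its elements commute with each other.

\st{Lemma 5.}
(i) {\it Suppose that $\cH_u\otimes\mathbb C$ contains forms $H,H'$ for
which $\det(H'-\lambda H)$ has exactly $N$ distinct roots. Then $\cS_u$ is
commutative.}

(ii) {\it If $\cS_u$ is commutative and $N\ge2$, then the forms in $\cH_u$
have no common kernel.}

\pf
(i) The form $H$ is invertible and $H^{-1}H'$ has simple spectrum. For
$V\in\cS_u$ we have $H^{-1}H'V=H^{-1}V^\top H'=VH^{-1}H'$. So all such $V$
are diagonal in the eigenbasis of $H^{-1}H'$.

(ii) Let $v\ne0$ lie in the common kernel. Then $v\otimes\xi\in\cS_u$ for
every covector $\xi$. Choose $\xi$ and $\eta\neq0$ with $\xi(v)=1$ and
$\eta(v)=0$. Then $[v\otimes\xi,v\otimes\eta]=v\otimes\eta\ne0$.
\eop

We now check the condition of Lemma~5(i) for finite-gap families. Consider
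operators
\begin{equation}\label{calD}
\cD=\sigma^{\nu\mu}\partial_\nu\partial_\mu+v^\nu\partial_\nu
\end{equation}
at a point $u$. A symmetric tensor $\sigma$ is annihilated by all $H_n$
exactly when the vector $\sigma^{\nu\mu}\partial_\nu\partial_\mu F$ is
tangent to $F(M)$, that is, when $\cD F=0$ for some $v$. Hence {\it a
quadratic form belongs to $\cH_u\otimes\mathbb C$ if it vanishes on the
symbol $\sigma$ of every $\cD$ with $\cD F=0$.}

Let $I^1=\int\varphi\,dx$, $I^2=\int\varphi^2dx,\dots$ be the integrals of
KdV. Let $N=2m+1$, and let the torus $u=(E_1<\dots<E_N)$ consist of the
real finite-gap potentials of $-\partial_x^2+\varphi$ with these band
edges. We use the following classical facts \cite{dmn,ffm,dn2}.
\begin{itemize}
\item For the Gardner and the Magri brackets the integrals commute and
(F1) holds. On each torus every $h^j$ is a linear combination of
$h^1,\dots,h^{m+1}$, so (F3) holds.
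\item On the curve $y^2=R(\lambda)=\prod_a(\lambda-E_a)$ the quasimomentum
differential is $dp=q(\lambda)\,d\lambda/2y$. Here $q$ is monic of degree
$m$ with one zero inside each gap, so $q(E_a)\neq0$. The periods of $dp$
around the gaps vanish, and the complementary periods are constant
multiples of the $k^\alpha$.
\item At infinity
$p=\lambda^{1/2}+\sum_{j\ge1}\kappa_jU^j\lambda^{1/2-j}$ with constants
$\kappa_j\ne0$.
\end{itemize}

\st{Lemma 6.}
{\it For the first $L\ge m+1$ integrals of KdV, condition} (F2) {\it holds.
At every point, $\cH_u$ contains the forms}
\[
\sum_a r(E_a)\,q(E_a)\,dE_a^2
\]
{\it for all polynomials $r$ of degree at most $L-m-2$.}

\pf
Write (\ref{calD}) in the coordinates $E_a$ and suppose that $\cD F=0$.
Apply $\cD$ to $dp$ at fixed $\lambda$. The resulting differential
$\Omega$ is odd under $y\mapsto-y$. Its poles lie at the $E_a$, have order
at most four, and by oddness have no residues. All periods of $\Omega$
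vanish because $\cD k^\alpha=0$. Therefore $\Omega=d\big(s(\lambda)/y^3\big)$
for a polynomial $s$.

At infinity $s/y^3=\cD p=O(\lambda^{-L-1/2})$, so $\deg s\le3m+1-L$.
Equating the coefficients of $(\lambda-E_a)^{-5/2}d\lambda$ in the two
expressions for $\Omega$ gives
$\frac38\sigma^{aa}q(E_a)R'(E_a)^{-1/2}=-\frac32s(E_a)R'(E_a)^{-3/2}$,
that is,
\begin{equation}\label{sE}
s(E_a)=-\tfrac14\,\sigma^{aa}\,q(E_a)\,R'(E_a)\qquad\mbox{(no sum)}.
\end{equation}

If $\sigma=0$, then $s$ has $2m+1$ zeros and degree at most $2m$. So
$\Omega=0$, and its terms $(\lambda-E_a)^{-3/2}d\lambda$ show that $v=0$.
This proves (F2).

In general $\deg(rs)\le2m-1$, so the residues of $rs/R$ at the $E_a$ have
zero sum. By (\ref{sE}), this means $\sum_ar(E_a)q(E_a)\sigma^{aa}=0$, as
required.
\eop

If $L\ge m+3$, we can take $r=1$ for $H$ and $r=\lambda$ for $H'$. The
roots of $\det(H'-\lambda H)$ are then $E_1,\dots,E_N$. For $m\ge2$ the
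Dubrovin--Novikov set $L=2m+1$ is large enough, so the condition holds on
all tori, including the resonant ones.

The next lemma isolates what is needed when more integrals are available.
Its hypotheses describe the usual situation in algebro-geometric averaging
\cite{krichever}: the parameters are simple branch points of the spectral
curve at which $dp\ne0$.

\st{Lemma 7.}
{\it Let $I^1,I^2,\dots$ be a sequence of integrals. Suppose that for $u$
near $u_0$ there is a function $p(\lambda,u)$, analytic in $\lambda$ and
smooth in $u$, with the following properties.}

(i) {\it Near infinity $p$ is a Laurent series in a root of $\lambda$, and
its coefficients are constant linear combinations of $1$ and the $U^j$.}

(ii) {\it The function $p$ continues analytically, smoothly in $u$, to $N$
points $E_a(u)$. Near them $p=p_a+\tilde p_a\sqrt{\lambda-E_a}$, with
$p_a,\tilde p_a$ holomorphic in $\lambda$ and $\tilde p_a(E_a)\neq0$.}

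(iii) {\it The forms $dE_a$ are linearly independent over $\mathbb C$.}

\noindent{\it Then $\cS_{u_0}$ is commutative for all sufficiently large
$L$.}

\pf
The operators (\ref{calD}) at $u_0$ form a finite-dimensional space. So
for large $L$ the equality $\cD F=0$ implies $\cD U^j=0$ for all $j$. Then
$\cD p=0$ near infinity and, by continuation, near each $E_a$. The
coefficient of $(\lambda-E_a)^{-3/2}$ in $\cD p$ is
$-\frac14\tilde p_a(E_a)\,\sigma(dE_a,dE_a)$. Hence every $dE_a^2$ belongs
to $\cH_{u_0}\otimes\mathbb C$. Apply Lemma~5(i) to $H=\sum_a dE_a^2$ and
$H'=\sum_a a\,dE_a^2$.
\eop

\head{5. The invariance of the averaged bracket and the Jacobi identity.}

\st{Theorem 1.}
{\it Let $\cB$ be a skew-symmetric local operator, and assume}
(F1)--(F3). {\it Then there is a unique skew-symmetric bracket of
hydrodynamic type on the fields $u(X)\in M$ such that}
\begin{align}
\{U^i(X),U^j(Y)\}&=g^{ij}\,\delta'(X-Y)+b^{ij}(u_X)\,\delta(X-Y),
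\nonumber\\
\{k^\alpha(X),U^j(Y)\}&=\omega^{\alpha j}\,\delta'(X-Y)
+\omega^{\alpha j}_X\,\delta(X-Y),\label{full}\\
\{k^\alpha(X),k^\beta(Y)\}&=0\nonumber
\end{align}
{\it for all $i,j,\alpha,\beta$. In particular, any $N$ commuting
integrals from the list whose averaged densities are coordinates give the
same Dubrovin--Novikov bracket} (\ref{DN}). {\it Integrals from two
different such sets need not commute.}

\pf
By (F2), some $N$ components of $F$ are local coordinates. Denote them by
$u^\nu=F^\nu$, and define the bracket by
\begin{equation}\label{AB}
\{F^A(X),F^B(Y)\}=g^{AB}\,\delta'(X-Y)+b^{AB}(u_X)\,\delta(X-Y)
\end{equation}
for $A,B$ among these $N$ indices. It is skew-symmetric by (\ref{skewG}).
We show that (\ref{AB}) then holds for all $A,B$. This gives (\ref{full}),
the agreement of different charts, and uniqueness.

By the Leibniz rule and (\ref{tensors}), the coefficient of $\delta'(X-Y)$
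in $\{F^A(X),F^B(Y)\}$ is $g(dF^A,dF^B)=g^{AB}$. The coefficient of
$\delta(X-Y)$ is
\begin{equation}\label{coef}
\partial_\nu F^A\Big(g^{\nu\mu}\,\partial_\mu\partial_\rho F^B
+\partial_\mu F^B\,(V^\mu)^\nu_\rho\Big)u^\rho_X .
\end{equation}
The relation $dF^B-\partial_\mu F^B\,dF^\mu=0$ defines a conormal vector
$n$, for which
\begin{equation}\label{decomp}
H_n=\|\partial_\mu\partial_\rho F^B\|,\qquad
W_n=V^B-\partial_\mu F^B\,V^\mu .
\end{equation}
The identity $gH_n=W_n$ was proved without any commutativity assumption.
It shows that (\ref{coef}) equals $dF^A(V^Bu_X)=b^{AB}(u_X)$.
\eop

We can now prove the main theorem.

\st{Theorem 2.}
{\it Let $\cB$ be a skew-symmetric local operator, let $I^1,\dots,I^L$
commute, and assume} (F1)--(F3). {\it The averaged bracket} (\ref{full})
{\it satisfies the Jacobi identity if at each point $u$ of a dense subset
of $M$ at least one of the following holds:}
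\begin{itemize}
\item[(a)] {\it the space $\cS_u$ is commutative;}
\item[(b)] {\it the forms in $\cH_u$ have no common kernel, and
$V^1,\dots,V^L$ commute;}
\item[(c)] {\it each $V^j$ is a polynomial in the operators $W_n$,
$n\in\cN_u$.}
\end{itemize}
{\it Conversely, the Jacobi identity implies that $V^1,\dots,V^L$ commute
everywhere. Thus, if the forms in $\cH_u$ have no common kernel on a dense
set, the Jacobi identity is equivalent to the commutativity of the Whitham
matrices.}

\pf
The forms $b^{AB}$ are exact, so in the coordinates used in Theorem~1 the
bracket has the Liouville form (\ref{liou}). The conditions of Lemma~2 are
closed, and it is enough to verify them on the dense subset. For $N=1$
they are trivial, so let $N\ge2$.

Suppose (b) holds, and let $V$ be one of the $V^A$. Each $W_n$ is a linear
combination of the $V^j$ and therefore commutes with $V$. By (\ref{key}),
\begin{equation}\label{tors}
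(Vg-gV^\top)H_n=VgH_n-gH_nV=[V,W_n].
\end{equation}
So the left side vanishes. The forms $H_n$ are symmetric and have no
common kernel, so their images span $T^*_uM$. Hence $Vg$ is symmetric, and
both conditions of Lemma~2 hold.

Suppose (a) holds. By (\ref{key}) all $V^j$ lie in $\cS_u$, so they
commute. By Lemma~5(ii) we are in case (b).

Suppose (c) holds. The $W_n$ commute by (\ref{key}), hence so do the
$V^j$. The transpose of
$W_{n_1}\cdots W_{n_r}g=gH_{n_1}g\cdots H_{n_r}g$ is
$W_{n_r}\cdots W_{n_1}g$, which is the same matrix. Hence each $V^jg$ is
symmetric.

Conversely, assume the Jacobi identity. By Lemma~2, the $V^\mu$ with
coordinate indices commute and the $V^\mu g$ are symmetric. By
(\ref{tors}), these $V^\mu$ commute with all $W_n$. The $W_n$ commute with
each other, and by (\ref{decomp}) every $V^B$ is a linear combination of
the $V^\mu$ and some $W_n$.
\eop

\st{Corollary 1.}
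{\it Under the standing assumptions of Theorem~2, let $m\ge2$, $L=N$, and
let the $U^\nu$ be coordinates. Suppose that at each point of a dense set
there are linear combinations $H,H'$ of the matrices} (\ref{hessk})
{\it for which $\det(H'-\lambda H)$ has exactly $N$ distinct roots. Then
the Dubrovin--Novikov bracket} (\ref{DN}) {\it satisfies the Jacobi
identity. If the $k^\alpha(U)$ are analytic on a connected domain, one
such point is enough.}

\pf
Use Lemma~5(i) and Theorem~2(a). In the analytic case, keep the
coefficients of the two combinations fixed. Then $\det H$ and the
discriminant of $\det(H'-\lambda H)$ are nonzero analytic functions of
$U$, so they are both nonzero on a dense set.
\eop

\st{Corollary 2.}
{\it Let a family and a list of integrals satisfy} (F2), (F3) {\it and, on
a dense set, condition} (a). {\it Let $\cB_1,\dots,\cB_r$ be
skew-symmetric local operators, for each of which the integrals commute
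and} (F1) {\it holds. Then their averages are mutually compatible Poisson
brackets.}

\pf
Any constant linear combination of the $\cB_s$ satisfies the hypotheses of
Theorem~2(a), and (\ref{full}) is linear in $\cB$.
\eop

\st{Corollary 3.}
{\it Let $m=1$ and $L=N$, and assume} (F1), (F2). {\it Let $I^1$ be the
momentum, $K^1=\varphi_x$, and let $K^j=0$ for $j\ge3$. Suppose that each
wave has a stationarity relation with $c_2\ne0$. Then the averaged bracket
is defined and satisfies the Jacobi identity.}

\pf
The stationarity relation gives (F3). We have $\cA_0^{i1}=D\cP^i$, and
$\cA_0^{ij}=0$ for $j\geq3$. Together with (\ref{skewA}), this shows that
all the integrals commute. It also shows that $V^1$ is the identity and
$V^j=0$ for $j\ge3$. The conormal vector corresponding to $c$ gives
$W_n=c_1+c_2V^2$, so condition (c) holds.
\eop

As an illustration, take $\cB=2\varphi D+\varphi_x+D^5$. This is not a
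Poisson operator, since $D^5$ does not define a cocycle of the Lie algebra
of vector fields. Its momentum is $I^1=\int\varphi\,dx$. For any $I^2$,
Corollary~3 gives a Poisson bracket on every two-parameter family of
nonconstant periodic solutions of $h^2=\mathrm{const}$ that satisfies
(F2).

\st{Example.}
The conditions (F1)--(F3) and one nondegenerate Hessian do not imply the
Jacobi identity, even for a constant Poisson operator. Take three fields,
$\cB=D$, and
\[
\cP^1=\varphi_1+\varphi_2+\varphi_3,\qquad
\cP^2=\tfrac12(\varphi_1^2+\varphi_3^2),\qquad
\cP^3=\tfrac12(\varphi_2^2+\varphi_3^2).
\]
These integrals commute, with $Q^{22}=\cP^2$, $Q^{33}=\cP^3$ and
$Q^{23}=Q^{32}=\varphi_3^2/2$. Let $M$ be the surface of positive
constant fields with $1/\varphi_3=1/\varphi_1+1/\varphi_2$, so that $m=0$
and $N=2$. On $M$ we have $h^1=h^2/\varphi_1+h^3/\varphi_2$, which gives
(F3). The corresponding Hessian $-\sum_i d\varphi_i^2/\varphi_i$ is
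negative definite.

Near the point $(2,2,1)$ the functions $U^2,U^3$ are coordinates. At this
point $d\varphi_3=(dU^2+dU^3)/10$, so
\[
V^2=\begin{pmatrix}1&0\\ 1/10&1/10\end{pmatrix},\qquad
V^3=\begin{pmatrix}1/10&1/10\\ 0&1\end{pmatrix}.
\]
These matrices do not commute, and the Jacobi identity fails. The direct
product with an $m$-phase KdV family ($L\ge m+2$ in Lemma~6) gives such an
example with any number of phases. So condition (a) cannot be weakened to
the existence of a nondegenerate form in $\cH_u$.

\medskip
Whenever Theorem~2 gives the Jacobi identity, the Whitham systems
(\ref{whith}) are commuting Hamiltonian flows with the Hamiltonians
$\int U^jdX$, and the $\int k^\alpha dX$ are annihilators. Under the
hypotheses of Corollary~1 the metric can be found without averaging
$\cA_1^{\nu\mu}$. If
$H=\tau_\alpha\,\partial^2k^\alpha/\partial U\partial U$ is nondegenerate,
then (\ref{key}) gives
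\[
g=-\,\tau_\alpha\,\frac{\partial k^\alpha}{\partial U^\mu}\,V^\mu H^{-1}.
\]
Moreover, by the proof of Lemma~5, the eigenvectors of $H^{-1}H'$ are
characteristic directions of all the Whitham systems. These directions are
therefore determined by the functions $k^\alpha(U)$ alone.

\end{document}
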